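\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{cond}{Condition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\divg}{div}

\begin{document}
\title{The breakdown of adiabatic decoupling on fibre bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
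\maketitle

\begin{abstract}
In the adiabatic limit $\eps\to0$ of a fibre bundle, the isolated eigenbands of a Schr\"odinger operator are known to decouple at bounded energies $E$. We determine the energy at which decoupling ends and show what takes its place. For $E\ll\eps^{-2}$ band populations are conserved for times longer than any power of $(\eps\sqrt E)^{-1}$. At $E=\Lambda\eps^{-2}$ a band retains its population only if its eigenspace bundle is parallel. Over a negatively curved base, and under a bound on the variation of the shape of the fibres, we prove that the breakdown is complete for generic potentials and for an explicit class of Dirichlet waveguides. For every $\Lambda>0$ the long-time survival probability of every band tends to zero, the bands dissolve among the eigenfunctions, and no almost-invariant subspace can replace them.
\end{abstract}
\tableofcontents

\section{Introduction}
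When the fibres of a Riemannian fibre bundle are small compared to its base, the transverse modes of the Laplacian decouple, and each is governed by an effective operator on the base. This principle underlies the theory of quantum waveguides~\cite{DE,HLT}, of constrained quantum systems~\cite{WT} and of the Born--Oppenheimer approximation~\cite{MS,PST,ST}. Lampart and Teufel~\cite{LT} proved it for general fibre bundles. To an eigenband with a spectral gap they associate a super-adiabatic subspace that is invariant up to any power of the adiabatic parameter $\eps$.

These all-order results hold below a fixed energy. Some cut-off is known to be necessary, since fast motion along the base is not adiabatic (see \cite[Section 4.5]{PST} and \cite[Section 4.3]{WT}). This leaves two questions. How far does decoupling extend? And beyond that point, are the bands only deformed, so that a better choice of subspace would restore an effective description, or do they cease to exist? We answer the first question in general. For the second we show that over a negatively curved base the bands typically cease to exist.

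Let $\pi{:}\,M\to B$ be a smooth fibre bundle. The base $B$ is closed, connected and of dimension $d$. The fibres $F_x$ are compact, of positive dimension, and may have a boundary. Given a Riemannian submersion metric $g=g_F+\pi^*g_B$ and a real potential $V\in C^\infty(M)$, put $g_\eps=g_F+\eps^{-2}\pi^*g_B$ and
\[
H=-\Delta_{g_\eps}+V=H_F+hL,\qquad h=\eps^2,\quad H_F=-\Delta_F+V .
\]
Here $L\ge0$ is minus the horizontal Laplacian of $g$. We impose Dirichlet conditions and regard $H$ as an operator in $L^2(M,g)$. The fibre operator $H_F(x)$ acts in $\mathscr H_x=L^2(F_x)$ with domain $\mathscr W_x=W^2(F_x)\cap W^1_0(F_x)$. We write $\mathcal D$ for the smooth functions on $M$ that vanish on $\partial M$, and
\[
1_E=1_{(-\infty,E]}(H),\qquad Q_\mu=1_{(-\infty,\mu]}(H_F).
\]
An isolated group of bands is described by a fibre-wise projection $Q$ of the following kind.

\begin{cond}\label{c:gap}
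$Q(x)=1_{[f_-(x),f_+(x)]}(H_F(x))\neq0$, where $f_\pm$ are continuous and $f_\pm(x)\notin\sigma(H_F(x))$ for all $x\in B$.
\end{cond}

By the Riesz formula and elliptic regularity, $\mathcal E=\ran Q$ is then a smooth vector bundle of finite rank, and its smooth sections $\Gamma(\mathcal E)$ belong to $\mathcal D$ (cf.\ \cite[Section 3.2]{LT}). If the fibres are connected, the ground state band is always an example. We put $Q^\perp=1-Q$.

Let $X^*$ be the horizontal lift of a vector field $X$ on $B$. Define $\vartheta(X)$ by $\divg_gX^*=\pi^*\divg X+\vartheta(X)$, and let $\nabla_X=X^*+\frac12\vartheta(X)$. Then
\begin{equation}\label{e:metric}
X\ip{\varphi}{\chi}_x=\ip{\nabla_X\varphi}{\chi}_x+\ip{\varphi}{\nabla_X\chi}_x\qquad(\varphi,\chi\in\mathcal D),
\end{equation}
where $\ip\cdot\cdot_x$ is the scalar product of $\mathscr H_x$. We call $\mathcal E$ \emph{parallel} if every $\nabla_X$ maps $\Gamma(\mathcal E)$ to itself.

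The relevant scale is easy to guess. A state with energy $E\gg1$ and bounded fibre energy moves along the geodesics of $(B,g_B)$ with speed $2\kappa$, where
\[
\kappa=\eps\sqrt E .
\]
Along such a geodesic $x(t)$ its transverse profile should solve
\begin{equation}\label{e:cocycle}
\big(\nabla_{\dot x(t)}+\ui H_F(x(t))\big)\psi(t)=0 .
\end{equation}
This equation is adiabatic for $\kappa\ll1$. For $\kappa$ of order one it describes a quantum system driven by the geodesic flow. If that flow is chaotic, one expects the system to absorb energy and to leave every band. To prove this we must control infinitely many fibre modes for infinite times.

\section{Main results}
Our first theorem extends the conservation of band populations to all energies $E\ll\eps^{-2}$.

\begin{thm}\label{t:dyn}
Let $Q$ satisfy Condition~\ref{c:gap} and let $N\in\mathbb N$. There is $C$ such that for $0<\eps\le1$, $1\le E\le\eps^{-2}$, $t\in\R$ and every unit vector $\psi\in\ran 1_E$,
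\[
\big|\,\norm{Q\ue^{-\ui Ht}\psi}^2-\norm{Q\psi}^2\big|\le C\big(\kappa+\kappa^{N+1}|t|\big).
\]
\end{thm}

To describe infinite times put $Q_E=1_EQ1_E$ and define the \emph{survival probability}
\[
R(\eps,E)=\lim_{T\to\infty}\frac1T\int_0^T\frac{\tr\big(Q\,\ue^{-\ui Ht}Q_E\,\ue^{\ui Ht}\big)}{\tr Q_E}\,\ud t .
\]
Let $\Av$ be the orthogonal projection, in the space of Hilbert--Schmidt operators, onto the operators commuting with $H$. For any orthonormal basis $(u_j)$ of eigenfunctions, with eigenvalues $E_j$,
\begin{equation}\label{e:R}
R(\eps,E)=\frac{\norm{\Av Q_E}_\HS^2}{\tr Q_E}\ \ge\ \frac{\sum_{E_j\le E}\norm{Qu_j}^4}{\sum_{E_j\le E}\norm{Qu_j}^2}.
\end{equation}
Equality holds for a suitable basis, so $R$ also measures how well the eigenfunctions are localised in the band.

\begin{thm}\label{t:loc}
Suppose $\mu\notin\sigma(H_F(x))$ for all $x$, and $Q=Q_\mu\ne0$. Let $0<\alpha<2$ and $m\in\mathbb N$. There is a set $\mathcal G\subset(0,1]$ with $|(0,r]\setminus\mathcal G|=O(r^m)$ such that, for $\eps\in\mathcal G$ and $E=\eps^{-\alpha}$, every normalised eigenfunction $u\in\ran1_E$ satisfies
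\[
\min\big(\norm{Qu},\norm{Q^\perp u}\big)\le C\kappa .
\]
Moreover $R(\eps,E)\ge1-C\kappa^2$ for small $\eps\in\mathcal G$.
\end{thm}

The restriction $\alpha<2$ is sharp on every bundle, apart from an explicit degenerate case.

\begin{thm}\label{t:crit}
Let $Q$ satisfy Condition~\ref{c:gap}. If $\mathcal E$ is parallel, then $\norm{[H,Q]}=O(\eps^2)$ without any cut-off. If it is not, then $\limsup_{\eps\to0}R(\eps,\Lambda\eps^{-2})<1$ for every $\Lambda>0$.
\end{thm}

This does not yet exclude that a deformed band survives. Our main theorems exclude it under a geometric hypothesis. An \emph{adapted connection} $\tilde\nabla$ is defined in the same way as $\nabla$, but from a horizontal distribution that is tangent to $\partial M$. Its parallel transport is unitary and preserves the spaces $\mathscr W_x$.

\begin{cond}\label{c:hyp}
We have $d\ge2$, and the sectional curvature of $B$ is at most $-b^2$, $b>0$. There are an adapted connection $\tilde\nabla$, a smooth function $m>0$ on $B$ and constants $\beta<b$ and $C$ such that
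\[
\norm{[\tilde\nabla_X,m\Delta_F]\varphi}_x\le\beta\norm{m\Delta_F\varphi}_x+C\norm\varphi_x
\]
for all unit vectors $X\in T_xB$ and all $\varphi\in\mathcal D$.
\end{cond}

The inequality restricts only the variation of the \emph{shape} of the fibres. It holds with $\beta=0$ if the bundle has trivialisations by homotheties of the fibres, in particular if the fibres are intervals or circles. It is stable under small perturbations of $g_F$. It involves neither $V$ nor the horizontal distribution of $g$.

We say that \emph{the bands dissolve} if the following hold as $\eps\to0$, for every $\Lambda>0$ and $\mu\in\R$, with $E=\Lambda\eps^{-2}$.
\begin{enumerate}
\item[(D1)] $R(\eps,E)\to0$ for every $Q$ satisfying Condition~\ref{c:gap}.
\item[(D2)] $\sum_{E_j\le E}\norm{Q_\mu u_j}^4=o(\eps^{-2d})$ for every orthonormal basis of eigenfunctions.
\item[(D3)] If $\Pi_\eps$ are orthogonal projections of rank $O(\eps^{-2d})$, with range in $D(H)$ and $\norm{[H,\Pi_\eps]}\to0$, then $\tr(\Pi_\eps1_EQ_\mu1_E)=o(\eps^{-2d})$.
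\end{enumerate}
For comparison, $\sum_{E_j\le E}\norm{Q_\mu u_j}^2=\tr(1_EQ_\mu1_E)$ is of exact order $\eps^{-2d}$ whenever $\mu>\inf\sigma(H_F)$, by Lemma~\ref{l:weyl}. Thus (D2) says that almost all the mass of the low bands is carried by eigenfunctions in which it has vanishing weight. Property (D3) says that no almost-invariant subspace of the size appropriate to finitely many bands captures a positive fraction of them. Neither statement involves a gap condition.

\begin{thm}\label{t:gen}
Assume Condition~\ref{c:hyp}. Then the bands dissolve for all $V$ in a dense $G_\delta$ subset of $C^\infty(M,\R)$. They also dissolve almost surely for the random potentials \eqref{e:rand}, which are arbitrarily small perturbations of an arbitrary potential.
\end{thm}

There are also explicit examples without a potential.

\begin{thm}\label{t:guide}
Let $M=\{(x,y):y\in\overline{\Omega_x}\}\subset B\times\R^n$ carry the product metric, where the $\Omega_x$ are bounded connected smooth domains depending smoothly on $x$. Let $V=0$ and assume Condition~\ref{c:hyp}. Suppose that all $\Omega_x$ contain a common ball, that $\Omega_x=\Omega$ for $x$ near some closed geodesic, and that $\Omega\not\subset\overline{\Omega_x}$ for some $x$. Then the bands dissolve.
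\end{thm}

\begin{exm}
Let $B$ be a closed hyperbolic surface and $M=\{0\le y\le w(x)\}$. Suppose $w$ is smooth, $\frac12<w\le1$, $w\not\equiv1$, and $w=1$ near a closed geodesic. Let $Q$ be the projection onto the lowest transverse mode of the Dirichlet Laplacian. Theorems~\ref{t:loc} and~\ref{t:guide} both apply. Hence $R(\eps,\eps^{-\alpha})\to1$ for each $0<\alpha<2$ as $\eps\to0$ outside a thin set, whereas $R(\eps,\Lambda\eps^{-2})\to0$ for each $\Lambda>0$.
\end{exm}

Neither the constriction nor $\Lambda$ has to be large. For small $\Lambda$, Theorem~\ref{t:dyn} shows that the population of a band survives for times $\Lambda^{-N}$ with any $N$, and (D1) shows that it is nevertheless lost in the end.

We close this section with a comparison to earlier work. Almost-invariant subspaces at bounded energies are constructed in \cite{MS,PST,So,WT}, and on fibre bundles in \cite{LT,HL}. Theorem~\ref{t:dyn} rests on the recursion of Nenciu~\cite{Ne} used in \cite{LT}. What is needed in addition is that the $k$-th correction has order $k$ in the horizontal derivatives, where \cite{LT} gives the bound $2^k$. The proof of Theorem~\ref{t:loc} excludes resonances by varying a parameter, a strategy familiar from Hassell's work~\cite{Ha}.

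Equation \eqref{e:cocycle} is the classical path approximation of collision theory, which goes back to Mott~\cite{Mo}. Section~\ref{s:crit} is a quantum ergodicity argument. Such theorems are known for bundles of finite rank \cite{BG,JS} and for growing representations of compact groups \cite{BMR,CL2}. Here the rank is infinite and the generator is unbounded. The description of invariant sections by holonomies along homoclinic orbits is due, in finite dimensions, to Parry~\cite{Pa}; see also Ceki\'c and Lefeuvre~\cite{CL1}. Condition~\ref{c:hyp} is an analogue of the fibre bunching of Bonatti, G\'omez-Mont and Viana~\cite{BGV}, with the growth of a Sobolev norm in place of a matrix norm. Energy growth under an externally imposed random force is studied in \cite{EKS,Ner}. We know of no earlier result of the type (D1)--(D3).

Our results are limited to a compact base and to operators without the additional perturbation $\eps H_1$ allowed in \cite{LT}. We do not know whether the inequality in Condition~\ref{c:hyp} is necessary, or whether every potential that does not decouple exactly leads to dissolution.

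\section{Below the critical energy}
\subsection{Basic estimates}
For $\varphi\in C^\infty(M)$ define $J_\varphi{:}\,L^2(B)\to L^2(M)$ by $J_\varphi f=\varphi\,\pi^*f$. Then $J_\chi^*J_\varphi$ is multiplication by $\ip\chi\varphi_x$. Fix finitely many vector fields with $\sum_iX_i\otimes X_i=g_B^{-1}$ and write $\nabla_i=\nabla_{X_i}$. The Leibniz rule gives
\begin{equation}\label{e:leib}
H_FJ_\varphi=J_{H_F\varphi},\qquad LJ_\varphi=-J_\varphi\Delta_B-2\sum_iJ_{\nabla_i\varphi}X_i+J_{L\varphi}.
\end{equation}
We call an operator \emph{elementary} if it has the form $T=\sum_lJ_{e_l}J_{e_l}^*$ with finitely many $e_l\in\mathcal D$. Local frames and a partition of unity show that $Q$ is elementary, with $e_l\in\Gamma(\mathcal E)$. Near any point of $B$ we may cut the spectrum of $H_F$ at a nearby regular value. Hence $Q_\mu$ is bounded above by an elementary operator, and it is bounded below by a non-zero one if $\mu>\inf\sigma(H_F)$.

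Put
\[
\Theta=-\frac hE\Delta_B,\qquad \nu=(E/h)^{d/2}.
\]
By Weyl's law $\Theta$ has about $\nu$ eigenvalues in $[0,1]$.

\begin{lem}\label{l:est}
Let $\chi\in C^\infty(M)$ and let $D$ be a differential operator of order $k$ on $B$. For $\eps\le1\le E$ and every $l\in\mathbb N$,
\[
\norm{(1+\Theta)^lJ_\chi^*1_E}\le C_l,\quad \norm{H_F1_E}\le CE,
\]
\[
\norm{h^kDJ_\chi^*1_E}\le C\kappa^k,\quad \norm{h^kDJ_\chi^*1_E}_\HS\le C\kappa^k\nu^{1/2}.
\]
\end{lem}
\begin{proof}
Let $W^k_\eps$ be the Sobolev space in which each horizontal derivative carries a factor $\eps$. The uniform elliptic estimate \cite[Theorem 3.6]{LT} states that $\norm\psi_{W^{k+2}_\eps}\le C(\norm{\Delta_{g_\eps}\psi}_{W^k_\eps}+\norm\psi)$ for $\psi\in\mathcal D$. Iterating it gives $\norm\psi_{W^{2l}_\eps}\le C_lE^l\norm\psi$ on $\ran1_E$. This implies the first two bounds, since in a trivialisation we may differentiate $J_\chi^*\psi$ under the integral. For large $l$ the operator $D(1+\Theta)^{-l}$ has norm $O((E/h)^{k/2})$ and, by Weyl's law, Hilbert--Schmidt norm $O((E/h)^{k/2}\nu^{1/2})$. Finally $h^k(E/h)^{k/2}=\kappa^k$.
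\end{proof}

\begin{lem}\label{l:weyl}
For $\varphi\in\mathcal D$, as $\eps\to0$ and $E\to\infty$,
\[
\norm{1_EJ_\varphi-J_\varphi1_{[0,1]}(\Theta)}_\HS^2=o(\nu).
\]
Hence an elementary $T$ satisfies $1_ET1_E=\sum_lJ_{e_l}1_{[0,1]}(\Theta)J_{e_l}^*+o(\nu^{1/2})$ in the Hilbert--Schmidt norm, and
\[
\tr(1_ET1_E)=(2\pi)^{-d}\nu\Big(\int_{|\xi|\le1}\sum_l\norm{e_l}_x^2\,\ud x\,\ud\xi+o(1)\Big).
\]
\end{lem}
\begin{proof}
By \eqref{e:leib}, $(E^{-1}HJ_\varphi-J_\varphi\Theta)1_{[0,r]}(\Theta)\to0$ in norm for fixed $r$. The resolvent identity gives
\[
\big(f(H/E)J_\varphi-J_\varphi f(\Theta)\big)1_{[0,r]}(\Theta)\to0
\]
for $f(t)=(t-z)^{-1}$, $z\notin\R$, and by density for all $f\in C_0(\R)$. Therefore $(1-1_E)J_\varphi1_{[0,1-\delta]}(\Theta)$ and $1_EJ_\varphi1_{[1+\delta,r]}(\Theta)$ tend to zero in norm for fixed $\delta>0$ and $r$. Both have rank $O(\nu)$. The part $|\Theta-1|\le\delta$ contributes at most $(C\delta+o(1))\nu$ to the squared Hilbert--Schmidt norm. The part $\Theta>r$ contributes $O(\nu/r)$, by Lemma~\ref{l:est}. This proves the first claim. The others follow from it and the local Weyl law on $B$.
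\end{proof}

\subsection{Proof of Theorem~\ref{t:dyn}}
Let $\mathcal A_k$ consist of the finite sums of operators $J_\varphi DJ_\chi^*$ on $C^\infty(M)$, where $D$ is a differential operator of order at most $k$ on $B$. Let $\mathcal A_k^0$ be defined in the same way with $\varphi,\chi\in\mathcal D$. These classes are closed under formal adjoints, and orders add under composition.

For $T\in\mathcal A^0_k$, Green's formula and \eqref{e:leib} show that the commutators $[H_F,T]$ and $[L,T]$ agree on $\mathcal D$ with unique elements
\[
\delta_0T\in\mathcal A_k,\qquad \delta_1T\in\mathcal A_{k+1}.
\]
The order rises only by one because $\Delta_B$ enters through $[\Delta_B,D]$. Both $\delta_0$ and $\delta_1$ are derivations. We put $\delta=\delta_0+h\delta_1$.

\begin{lem}\label{l:formal}
There are symmetric $P_k\in\mathcal A_k^0$, independent of $h$, with $P_0=Q$, such that the formal series $P=\sum_kh^kP_k$ satisfies $P^2=P$ and $\delta P=0$.
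\end{lem}
\begin{proof}
Suppose $P=\sum_{j<k}h^jP_j$ satisfies $P^2-P=h^kG+O(h^{k+1})$ and $\delta P=h^kK$. Here $G\in\mathcal A_k^0$ is symmetric and $K=\delta_1P_{k-1}\in\mathcal A_k$ is antisymmetric. Since $P$ commutes with $P^2-P$, we have $[Q,G]=0$. Applying $\delta$ to $P^2-P$ gives
\[
\delta_0G=KQ+QK-K=QKQ-Q^\perp KQ^\perp .
\]
Choose a partition of unity $(\theta_n)$ on $B$ and contours $\Gamma_n$ that separate the bands of $Q$ from the rest of $\sigma(H_F(x))$ for all $x$ near the support of $\theta_n$. Set
\[
Z=\sum_n\frac{\theta_n}{2\pi\ui}\oint_{\Gamma_n}(H_F-z)^{-1}Q^\perp KQ\,(H_F-z)^{-1}\ud z .
\]
Then $Z=Q^\perp ZQ$, and $\delta_0Z=-Q^\perp KQ$ by the Riesz formula.

Moreover $Z\in\mathcal A_k^0$. Indeed, $Q(H_F-z)^{-1}$ is a smooth matrix in the generators $e_l$ of $\Gamma(\mathcal E)$. By the Leibniz rule its entries can be moved to the left of the differential operators in $K$. The resolvent on the left then produces functions in $\mathcal D$ that depend smoothly on $z$, and we integrate these.

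Now put $P_k=Q^\perp GQ^\perp-QGQ+Z+Z^*$. Then $G+QP_k+P_kQ-P_k=0$ and $K+\delta_0P_k=0$, which completes the induction.
\end{proof}

Let $A=\sum_{k\le N}h^kP_k$. It is symmetric and maps $C^\infty(M)$ to $\mathcal D$. We have $\delta A=h^{N+1}\delta_1P_N$, and $A^2-A$ is a finite sum of terms in $h^k\mathcal A_k$ with $k>N$. For bounded $\kappa$, Lemma~\ref{l:est} therefore gives
\begin{equation}\label{e:A}
\begin{gathered}
\norm{(A-Q)1_E}+\norm{H_F(A-Q)1_E}+\nu^{-1/2}\norm{(A-Q)1_E}_\HS\le C\kappa,\\
\norm{[H,A]1_E}+\norm{(A^2-A)1_E}\le C\kappa^{N+1}.
\end{gathered}
\end{equation}
With $\psi_t=\ue^{-\ui Ht}\psi\in\ran1_E$ we obtain $|\partial_t\ip{\psi_t}{A\psi_t}|\le C\kappa^{N+1}$ and $|\ip{\psi_t}{(A-Q)\psi_t}|\le C\kappa$. This proves Theorem~\ref{t:dyn}.\qed

\subsection{Proof of Theorem~\ref{t:loc}}
Let $c_0>0$ be the distance from $\mu$ to $\bigcup_x\sigma(H_F(x))$. We consider $h\in[h_0,2h_0]$ with $h_0$ small. Put $\eta=h_0^a$ and $\rho=\kappa^{N+1}/\eta$. We shall choose first $a$ and then $N$ large, so that $\rho$ is smaller than any prescribed power of $h_0$. We use \eqref{e:A} with $E+1$ in place of $E$.

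Call $h$ \emph{resonant} if, for some $E_*\le E$, the range of $1_{[E_*-\eta,E_*+\eta]}(H)$ contains unit vectors $v,w$ with
\[
\ip w{H_Fw}-\ip v{H_Fv}\ge c_0 .
\]

\emph{Resonant values are rare.} Let $\Sigma_n(h)$ be the sum of the $n$ lowest eigenvalues of $H_F+hL$. By the variational principle it is concave and non-decreasing in $h$. Suppose $h$ is resonant, and let $n-1$ be the number of eigenvalues below $E_*-\eta$. Since $hL=H-H_F$,
\[
h\big(\ip w{Lw}-\ip v{Lv}\big)\le2\eta-c_0\le-c_0/2 .
\]
Put $\tau=h_0\sqrt\eta$. As trial vectors take the first $n-1$ eigenfunctions at $h$, together with $w$ at $h+\tau$ and with $v$ at $h-\tau$. This gives
\begin{equation}\label{e:kink}
2\Sigma_n(h)-\Sigma_n(h+\tau)-\Sigma_n(h-\tau)\ge\frac{c_0\tau}{4h_0}-4\eta\ge\frac{c_0\sqrt\eta}8 .
\end{equation}
By concavity the left side is non-negative for all $h$, and its integral over $[h_0,2h_0]$ is at most $\tau^2\Sigma_n'(h_0/2)$.

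For $h\le1$ we have $-h\Delta_g-C\le H\le-\Delta_g+C$. Hence the number $n_*$ of eigenvalues below $E+1$, and $\Sigma_n(h_0/2)$ for $n\le n_*$, are bounded by a fixed power of $h_0^{-1}$. So is $\Sigma_n'(h_0/2)$, by concavity and $\Sigma_n\ge-Cn$. Thus the set of $h\in[h_0,2h_0]$ for which \eqref{e:kink} holds with some $n\le n_*$ has measure at most $\sqrt\eta\,h_0^{-c}$, with $c$ independent of $a$. We remove these sets for all small dyadic $h_0$. For large $a$ this defines $\mathcal G$.

\emph{Non-resonant values give localisation.} Let $Hu=E_*u$ with $\norm u=1$ and $E_*\le E$. Put
\[
\Pi=1_{[E_*-\eta,E_*+\eta]}(H),\qquad v=\Pi Au,\qquad w=u-v .
\]
By \eqref{e:A}, $\norm{(H-E_*)Au}\le C\kappa^{N+1}$. Hence $\norm{Au-v}\le C\rho$ and $\norm{(H-E_*)v}\le C\kappa^{N+1}$. Using \eqref{e:A} again we get $\norm{(H-E_*)Av}\le C\kappa^{N+1}$, so $\norm{(1-\Pi)Av}\le C\rho$. The operator $\Pi A$ is uniformly bounded because $A\Pi$ is. Therefore $\Pi Av=\Pi A^2u+O(\rho)=v+O(\rho)$. Altogether
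\[
\norm{Av-v}+\norm{Aw}\le C\rho .
\]
Suppose that $\norm v$ and $\norm w$ are both at least $\sqrt\rho$. Then $\norm{Q^\perp v}=o(\norm v)$ and $\norm{Qw}=o(\norm w)$ as $h_0\to0$. Since $H_F$ is bounded below, $\ip w{H_Fw}\ge(\mu+c_0-o(1))\norm w^2$. On the other hand, by \eqref{e:A} and Lemma~\ref{l:est},
\[
\ip v{H_Fv}=\ip{Av}{H_Fv}+O(\rho E\norm v)=\ip{Qv}{H_Fv}+o(\norm v^2)\le(\mu-c_0+o(1))\norm v^2 .
\]
So $h$ is resonant. For $\eps\in\mathcal G$ we conclude that $\norm{Au}\le C\sqrt\rho$ or $\norm{u-Au}\le C\sqrt\rho$. With \eqref{e:A} this gives the first assertion. It also gives
\[
\sum_{E_j\le E}\norm{Qu_j}^2\norm{Q^\perp u_j}^2\le2\norm{(A-Q)1_E}_\HS^2+C\rho n_*\le C\kappa^2\nu .
\]
Since $\tr Q_E\ge c\nu$ by Lemma~\ref{l:weyl}, the bound on $R$ follows from \eqref{e:R}.\qed

\section{At the critical energy}\label{s:crit}
From now on $E=\Lambda/h$, and $h=\eps^2$ is the semiclassical parameter on $B$. We identify $T^*B$ with $TB$. Let $\Phi_t$ be the Hamiltonian flow of $|\xi|^2$, so that $\dot x=2\xi$, and let $\mathsf X$ be its generator.

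\subsection{The dynamics in the fibres}
A local trivialisation of $M$, combined with the square root of the fibre density, identifies $\mathscr H_x$ unitarily with a fixed space $\mathscr H$ and $\mathscr W_x$ with a fixed domain $\mathscr W$. In this picture $\nabla_X=\partial_X+Y(x,X)$. Here $Y$ is a first-order operator on the fibre, skew-symmetric on $W^1_0$ by \eqref{e:metric}. Equation \eqref{e:cocycle} becomes
\[
\ui\partial_t\psi=\mathfrak h(x,\dot x)\psi,\qquad \mathfrak h=H_F-\ui Y .
\]
The operator $\mathfrak h$ is self-adjoint on $\mathscr W$ and is a smooth function of $(x,\dot x)$ with values in $\mathscr L(\mathscr W,\mathscr H)$. By Kato's theorem \cite[Theorem X.70]{RS} there is, along the orbit of $v\in T^*B$, a unitary propagator $U(t,v){:}\,\mathscr H_{x(0)}\to\mathscr H_{x(t)}$. Solutions with data in $\mathscr W$ belong to $C^1(\mathscr H)\cap C^0(\mathscr W)$.

Let $\mathfrak H$ be the Hilbert space of square-integrable sections over $T^*B$ whose value at $(x,\xi)$ is a Hilbert--Schmidt operator on $\mathscr H_x$. A \emph{test symbol} is a finite sum of terms
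\[
\bb=a\,|\varphi\rangle\langle\chi|,\qquad a\in C_c^\infty(T^*B),\quad\varphi,\chi\in\mathcal D .
\]
With $\mathcal K_\xi=2\nabla_\xi+\ui H_F$ we define
\[
\mathcal L\bb=(\mathsf Xa)|\varphi\rangle\langle\chi|+a|\mathcal K_\xi\varphi\rangle\langle\chi|+a|\varphi\rangle\langle\mathcal K_\xi\chi| .
\]
Let $\mathfrak I\subset\mathfrak H$ be the orthogonal complement of all $\mathcal L\bb$. Thus $P\in\mathfrak I$ if and only if
\begin{equation}\label{e:weak}
\mathsf X\ip\varphi{P\chi}=\ip{\mathcal K_\xi\varphi}{P\chi}+\ip\varphi{P\mathcal K_\xi\chi}\qquad\text{for all }\varphi,\chi\in\mathcal D,
\end{equation}
in the sense of distributions.

\begin{lem}\label{l:inv}
Every $P\in\mathfrak I$ has a representative satisfying $P(\Phi_tv)=U(t,v)P(v)U(t,v)^{-1}$ for all $t$, on a flow-invariant set of full measure.
\end{lem}
\begin{proof}
Cover $B$ by finitely many trivialising sets. Choose a countable subset of $\mathcal D$ that contains, for each of them, functions that are independent of $x$ there and span a dense subspace of $\mathscr W$. Apply Fubini's theorem in flow boxes. Along almost every orbit, $P$ is locally square-integrable and \eqref{e:weak} holds in the distributional sense in $t$, for all $\varphi,\chi$ in the chosen set.

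On a time interval spent in one trivialisation this identity extends to linear combinations $\varphi(t),\chi(t)$ with smooth coefficients, with $\mathcal K_\xi$ replaced by $\partial_t+\ui\mathfrak h$. Such combinations are dense in $C^1(\mathscr H)\cap C^0(\mathscr W)$, so the identity holds on that space. We insert solutions of \eqref{e:cocycle} and find that $U(t,v)^{-1}P(\Phi_tv)U(t,v)$ is almost everywhere equal to a constant. We redefine $P(v)$ as this constant.
\end{proof}

\subsection{Reduction to invariant sections}
We quantise $a|\varphi\rangle\langle\chi|$ as $J_\varphi\Op_h(a)J_\chi^*$, using the scalar semiclassical calculus on $B$ \cite[Chapter 14]{Zw}. Here $\varphi$ and $\chi$ may be arbitrary smooth functions. We extend this to finite sums, for which we fix a representation. Put $\norm\cdot_h=(2\pi h)^{d/2}\norm\cdot_\HS$. Since $J_\chi^*J_\varphi$ is a smooth multiplication operator, the scalar calculus gives
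\begin{equation}\label{e:HS}
\norm{\Op\ba}_h\to\norm\ba_{\mathfrak H}.
\end{equation}

\begin{prop}\label{p:key}
Let $T=\sum_lJ_{e_l}J_{e_l}^*$ be elementary and put $\mathbf t=1_{\{|\xi|^2\le\Lambda\}}\sum_l|e_l\rangle\langle e_l|$. For every test symbol $\bb$,
\[
\limsup_{h\to0}\norm{1_ET1_E-\ui[H,\Op\bb]}_h\le\norm{\mathbf t-\mathcal L\bb}_{\mathfrak H}.
\]
Consequently $\limsup\norm{\Av(1_ET1_E)}_h$ is at most the norm of the orthogonal projection of $\mathbf t$ onto $\mathfrak I$.
\end{prop}
\begin{proof}
By \eqref{e:leib},
\[
\ui HJ_\varphi=\frac\ui hJ_\varphi(-h^2\Delta_B)+2\sum_iJ_{\nabla_i\varphi}(-\ui hX_i)+J_{\ui H_F\varphi}+\ui hJ_{L\varphi}.
\]
For $\bb=a|\varphi\rangle\langle\chi|$ we have
\[
\ui[H,\Op\bb]=(\ui HJ_\varphi)\Op_h(a)J_\chi^*+J_\varphi\Op_h(a)(\ui HJ_\chi)^* .
\]
The two terms of order $h^{-1}$ combine to the commutator $\frac\ui h[-h^2\Delta_B,\Op_h(a)]$, whose principal symbol is $\mathsf Xa$. The principal symbol of $-\ui hX_i$ is $\xi(X_i)$. Hence $\norm{\ui[H,\Op\bb]-\Op(\mathcal L\bb)}_h=O(h)$.

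By Lemma~\ref{l:weyl}, $1_ET1_E$ differs by $o(1)$ in $\norm\cdot_h$ from $\sum_lJ_{e_l}1_{[0,\Lambda]}(-h^2\Delta_B)J_{e_l}^*$. We approximate the indicator function by smooth functions, using Weyl's law, and apply \eqref{e:HS}. This proves the inequality. The last claim follows because $\Av$ is a contraction and $\Av[H,\Op\bb]=0$.
\end{proof}

\begin{prop}\label{p:diss}
If $\mathfrak I=\{0\}$, then the bands dissolve.
\end{prop}
\begin{proof}
Proposition~\ref{p:key} gives $\norm{\Av(1_ET1_E)}_h\to0$ for every elementary $T$. For $T=Q$ this is (D1), by \eqref{e:R} and Lemma~\ref{l:weyl}. Next choose $T\ge Q_\mu$. Then
\[
\sum_{E_j\le E}\norm{Q_\mu u_j}^4\le\sum_{E_j\le E}\ip{u_j}{Tu_j}^2\le\norm{\Av(1_ET1_E)}_\HS^2 ,
\]
which gives (D2). For (D3) we have, for any test symbol $\bb$,
\[
\tr(\Pi_\eps1_EQ_\mu1_E)\le\norm{\Pi_\eps}_\HS\norm{1_ET1_E-\ui[H,\Op\bb]}_\HS+\norm{[H,\Pi_\eps]}_\HS\norm{\Op\bb}_\HS .
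\]
The commutator $[H,\Pi_\eps]$ has rank $O(h^{-d})$, so the last term is $o(h^{-d})$. The first is at most $Ch^{-d}(\norm{\mathbf t-\mathcal L\bb}+o(1))$, and $\norm{\mathbf t-\mathcal L\bb}$ can be made arbitrarily small.
\end{proof}

\subsection{Proof of Theorem~\ref{t:crit}}
Substituting $X_i^*=\nabla_i-\frac12\vartheta(X_i)$ gives $L=-\sum_i(\nabla_i+\divg X_i)\nabla_i+V_1$ with a smooth function $V_1$. If $\mathcal E$ is parallel, then $H-hV_1$ preserves $\Gamma(\mathcal E)$. It is symmetric on $\mathcal D$, so $[H,Q]=h[V_1,Q]$ there.

Now let $\mathbf q=1_{\{|\xi|^2\le\Lambda\}}Q$. By Lemma~\ref{l:weyl}, $(2\pi h)^d\tr Q_E\to\norm{\mathbf q}^2$. So \eqref{e:R} and Proposition~\ref{p:key} give $\limsup R<1$ unless $\mathbf q\in\mathfrak I$. Suppose $\mathbf q\in\mathfrak I$. Apply \eqref{e:weak} with $\chi\in\Gamma(\mathcal E)$ and with $\varphi\in\mathcal D$ satisfying $Q\varphi=0$. Using \eqref{e:metric} we get, for $|\xi|^2<\Lambda$,
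\[
0=\ip{\mathcal K_\xi\varphi}\chi_x=2\ip{\nabla_\xi\varphi}\chi_x=-2\ip\varphi{\nabla_\xi\chi}_x .
\]
The restrictions of such $\varphi$ are dense in $Q^\perp\mathscr H_x$. Hence $\mathcal E$ is parallel.\qed

\section{Negatively curved bases}
We assume Condition~\ref{c:hyp} and show that $\mathfrak I=\{0\}$ in the situations of Theorems~\ref{t:gen} and~\ref{t:guide}. We first work on a single shell $|\xi|=\kappa>0$, where geodesics have speed $2\kappa$.

We lift all objects to the universal cover of $B$. Its oriented geodesics correspond to pairs $(p,q)$ of distinct points of the ideal boundary, and we use the following standard facts (see \cite{Ba} and its appendix by Brin).
\begin{itemize}
\item Two geodesics with a common endpoint, suitably parametrised, approach each other in the tangent bundle at the rate $\ue^{-2\kappa b|t|}$, locally uniformly in their endpoints.
\item The geodesic flow is ergodic. The Liouville measure on the pairs $(p,q)$ is equivalent to the square of a non-atomic measure of full support on the boundary.
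\item Every orbit of $\pi_1(B)$ on the boundary is dense, and two lifts of closed geodesics with a common endpoint coincide.
\end{itemize}
Let $\mathscr S(p,q)$ be the Hilbert space of solutions $U(t,v)\psi$ of \eqref{e:cocycle} along the geodesic $(p,q)$. We identify it with $\mathscr H_x$ by evaluation at any of its points.

\subsection{Holonomies}
Let $T(x',x){:}\,\mathscr H_x\to\mathscr H_{x'}$ be the parallel transport of $\tilde\nabla$ along the geodesic segment from $x$ to $x'$. It is induced by a diffeomorphism of the fibres. So for nearby points, in a local trivialisation,
\begin{equation}\label{e:T}
\norm{(T(x',x)-1)\psi}\le C\,\mathrm{dist}(x,x')\norm\psi_{\mathscr W}.
\end{equation}

\begin{lem}\label{l:hol}
Let $x(t)$ and $x'(t)$ parametrise $(p,q)$ and $(p',q)$ so that their distance tends to zero as $t\to+\infty$. There is a unique unitary
\[
\Xi^+{:}\,\mathscr S(p,q)\to\mathscr S(p',q)
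\]
such that $\psi'=\Xi^+\psi$ satisfies $\norm{\psi'(t)-T(x'(t),x(t))\psi(t)}\to0$. It is strongly continuous in $(p,p',q)$. In the same way $t\to-\infty$ defines $\Xi^-{:}\,\mathscr S(p,q)\to\mathscr S(p,q')$.
\end{lem}
\begin{proof}
Fix $\beta'>0$ with $\beta<\beta'<b$. We first claim that
\begin{equation}\label{e:growth}
\norm{U(t,v)\psi}_{\mathscr W}\le C\ue^{2\kappa\beta'|t|}\norm\psi_{\mathscr W}.
\end{equation}
Trivialise the bundle along the geodesic by $\tilde\nabla$, and put $\mathfrak n(t)=m(x(t))\mathfrak h(t)$. The derivative $\dot{\mathfrak n}$ equals $-[\tilde\nabla_{\dot x},m\Delta_F]$ up to first-order operators with uniformly bounded coefficients. So Condition~\ref{c:hyp} gives $\norm{\dot{\mathfrak n}\psi}\le2\kappa\beta'\norm{\mathfrak n\psi}+C\norm\psi$. Since $\mathfrak n$ is a real multiple of $\mathfrak h$, any two solutions with data in $\mathscr W$ satisfy $\partial_t\ip{\chi}{\mathfrak n\psi}=\ip\chi{\dot{\mathfrak n}\psi}$. Therefore, for $t\ge0$,
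\[
\norm{\mathfrak n(t)\psi(t)}\le\norm{\mathfrak n(0)\psi(0)}+\int_0^t\norm{\dot{\mathfrak n}(s)\psi(s)}\,\ud s .
\]
Negative times are treated alike. Gronwall's lemma and elliptic regularity yield \eqref{e:growth}.

Let $U,U'$ be the propagators along the two geodesics, and put $\Xi_t=U'(t)^{-1}T(x'(t),x(t))U(t)$. For large $t$ and $0\le\tau\le\tau_0$, with $\tau_0$ small and fixed, both segments over $[t,t+\tau]$ lie in one trivialisation. There the two generators differ by $O(\ue^{-2\kappa bt})$ in $\mathscr L(\mathscr W,\mathscr H)$. Duhamel's formula, \eqref{e:T} and \eqref{e:growth} give
\[
\norm{(\Xi_{t+\tau}-\Xi_t)\psi}\le C\ue^{-2\kappa(b-\beta')t}\norm\psi_{\mathscr W}.
\]
Hence the unitaries $\Xi_t$ converge strongly. Exchanging the geodesics shows that their inverses also converge, so the limit $\Xi^+$ is unitary. Each $\Xi_t$ is strongly continuous in the geodesics, by Duhamel's formula, and the convergence is locally uniform. This gives the continuity of $\Xi^+$.
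\end{proof}

Fix a primitive closed geodesic $c$ in $B$ and a lift $(p,q)$. Let $W$ be the unitary operator on $\mathscr S(p,q)$ given by propagation once around $c$. If $\sigma\in\pi_1(B)$ does not preserve $\{p,q\}$, then $(p,\sigma q)$ projects to a non-periodic geodesic $\gamma$ that is asymptotic to $c$ in both directions. These homoclinic geodesics are dense. Define the unitary $S$ as the composition
\[
S{:}\ \mathscr S(p,q)\xrightarrow{\ \Xi^-\ }\mathscr S(p,\sigma q)\xrightarrow{\ \Xi^+\ }\mathscr S(\sigma p,\sigma q)\xrightarrow{\ \sigma^{-1}\ }\mathscr S(p,q).
\]
Call $\kappa$ \emph{reducible} if $W$ and $S$ have a common invariant subspace of finite positive dimension.

\begin{prop}\label{p:hopf}
If $\mathfrak I\neq\{0\}$, then for every choice of $c$ and $\gamma$ the reducible values of $\kappa$ contain a set of positive measure.
\end{prop}
\begin{proof}
Let $0\ne P\in\mathfrak I$. By Lemma~\ref{l:inv} and Fubini's theorem, for a set of $\kappa$ of positive measure $P$ restricts to a non-zero invariant measurable section on the shell $|\xi|=\kappa$. Fix such a $\kappa$. Then $P$ defines a Hilbert--Schmidt operator $P(p,q)$ on $\mathscr S(p,q)$ for almost every pair, equivariantly under $\pi_1(B)$.

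By Lusin's theorem $P$ is continuous on a compact subset $K$ of the shell of relative measure greater than $2/3$. By compactness,
\[
\norm{P(v')-T(x',x)P(v)T(x',x)^{-1}}_\HS\to0
\]
uniformly for $v,v'\in K$ as their distance tends to zero. Call a geodesic \emph{typical} if $P$ is invariant along it and it spends more than two thirds of its time in $K$, in both time directions. Almost every geodesic is typical.

Two typical geodesics with the same endpoint $q$ lie in $K$ simultaneously at arbitrarily large times $t$. At these times $P(p',q)-\Xi_tP(p,q)\Xi_t^{-1}\to0$. Conjugation by strongly convergent unitaries converges in the Hilbert--Schmidt norm. Hence $\Xi^+$ intertwines $P(p,q)$ and $P(p',q)$. The same holds for $\Xi^-$.

By Fubini's theorem, for almost every $q_0$ there is $p_0$ such that $(p_0,q_0)$, $(p,q_0)$ and $(p,q)$ are typical for almost every $(p,q)$. Then $P(p,q)$ is obtained from $P(p_0,q_0)$ by conjugation with
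\[
\mathscr S(p_0,q_0)\xrightarrow{\ \Xi^+\ }\mathscr S(p,q_0)\xrightarrow{\ \Xi^-\ }\mathscr S(p,q).
\]
By Lemma~\ref{l:hol} this expression is continuous on $\{p\ne q_0,\ p\neq q\}$. Using two different points $q_0$, we obtain a version of $P$ that is continuous on all pairs. By continuity it is equivariant and is intertwined by all holonomies $\Xi^\pm$.

Any two geodesics are joined by a finite chain of holonomies, so this version vanishes nowhere. On the lift of $c$ it is a non-zero compact operator commuting with $W$ and $S$. The top eigenspace of $P^*P$ is the required subspace.
\end{proof}

\subsection{Proof of Theorem~\ref{t:gen}}
Choose real $w_n\in C^\infty(M)$ with $\sum_n\norm{w_n}_{C^k}<\infty$ for every $k$, and with the following property. For every open $O\subset B$, the $w_n$ supported in $\pi^{-1}(O)$ span a dense subspace of $C_0(\pi^{-1}(O))$. Such a sequence is obtained by rescaling a suitable countable family, and it may be taken arbitrarily small. For any $V_0\in C^\infty(M,\R)$ consider
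\begin{equation}\label{e:rand}
V=V_0+\sum_n\omega_nw_n,
\end{equation}
where the $\omega_n$ are independent and uniformly distributed on $[-1,1]$. Fix $c$, $\gamma$ and $\kappa$. We show that $\kappa$ is almost surely not reducible. The exceptional sets below are projections of Borel sets. They are therefore measurable, and Fubini's theorem applies to them.

\emph{Step 1: almost surely all eigenvalues of $W$ are simple.} Let $t_c$ be the period of $c$. By Duhamel's formula $W$ is norm differentiable in each $\omega_n$, with
\[
\partial_nW=-\ui W\hat w_n,\qquad \hat w_n=\int_0^{t_c}U(t)^{-1}\,w_n|_{F_{c(t)}}\,U(t)\,\ud t .
\]
Fix all coefficients except $\omega=\omega_n$. Call $\omega$ bad if $W(\omega)$ has unit eigenvectors $u,u'$ with the same eigenvalue $\lambda$ and with $\ip u{\hat w_nu}\ne\ip{u'}{\hat w_nu'}$.

Suppose there are uncountably many bad values. By separability there is then a sequence of them, $\omega_k\to\omega$ with $\omega_k\neq\omega$ and $\omega$ bad, along which $(\lambda_k,u_k,u_k')\to(\lambda,u,u')$. Since $W$ is unitary,
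\[
(\lambda_k-\lambda)\ip u{u_k}=\ip u{(W(\omega_k)-W(\omega))u_k}.
\]
So $(\lambda_k-\lambda)/(\omega_k-\omega)\to-\ui\lambda\ip u{\hat w_nu}$. The same holds with $u'$ in place of $u$, a contradiction. Hence almost surely the compression of every $\hat w_n$ to every eigenspace of $W$ is scalar.

Assume this, and suppose that an eigenspace contains orthonormal vectors $u,u'$. Write $u(t),u'(t)$ for the corresponding solutions. For all $w=w_n$, and by density for all continuous $w$,
\[
\int_0^{t_c}\!\!\int_{F_{c(t)}}w\,\overline{u(t)}u'(t)\,\ud t=0,\qquad \int_0^{t_c}\!\!\int_{F_{c(t)}}w\,\big(|u(t)|^2-|u'(t)|^2\big)\,\ud t=0 .
\]
Let $w$ concentrate on the fibre over a point $c(t_*)$ that is not a self-intersection. We find $\overline{u(t_*)}u'(t_*)=0$ and $|u(t_*)|=|u'(t_*)|$ almost everywhere. Thus $u=0$, which is absurd.

\emph{Step 2: almost surely $S$ preserves no finite span of eigenvectors of $W$.} The geodesic $\gamma$ accumulates only on $c$. On compact time intervals it meets itself and $c$ only finitely often. So there are a point $x_*=\gamma(t_*)$, a small ball $O$ around it and an interval $(t_0,t_1)\ni t_*$ such that $c$ does not meet $O$ and $\gamma$ meets $O$ only for $t\in(t_0,t_1)$. We may assume that $\gamma$ is injective on $[t_0,t_1]$.

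Condition on all $\omega_n$ for which $w_n$ is not supported in $\pi^{-1}(O)$. Then $W$ is fixed, and by Step 1 we may assume that its eigenvalues are simple. Let $(f_i)$ be its eigenvectors. There are at most countably many, and every finite-dimensional invariant subspace of $W$ is spanned by finitely many of them. By the definition of the holonomies,
\[
S=S_+U(t_1,t_0)S_-,
\]
where $U(t_1,t_0)$ is the propagator along $\gamma$, and the unitaries $S_\pm$ do not depend on the remaining coefficients.

Let $I$ be a finite index set, $i\in I$, and let $P_I$ be the projection onto the span of $(f_j)_{j\in I}$. It suffices to show that $G=(1-P_I)Sf_i$ is almost surely non-zero. As a function of a single $\omega_n$, the zeros of $G$ at which $\partial_nG\neq0$ are isolated. So, outside a null set, $G=0$ implies $\partial_nG=0$ for all remaining $n$. By density this means
\[
\int_{t_0}^{t_1}(1-P_I)S_+U(t_1,t)\,w|_{F_{\gamma(t)}}\,U(t,t_0)S_-f_i\,\ud t=0
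\]
for all $w\in C_0(\pi^{-1}(O))$. Let $w$ concentrate on $F_{x_*}$. It follows that the products of the non-zero function $U(t_*,t_0)S_-f_i$ with all continuous functions on $F_{x_*}$ lie in a finite-dimensional space. This is impossible, since the fibre has positive dimension.

\emph{Conclusion.} By Fubini's theorem, almost surely almost no $\kappa$ is reducible. Proposition~\ref{p:hopf} gives $\mathfrak I=\{0\}$, and Proposition~\ref{p:diss} shows that the bands dissolve.

In particular the potentials with $\mathfrak I=\{0\}$ are dense. For fixed $\ba\in\mathfrak H$ the function $V\mapsto\inf_\bb\norm{\ba-\mathcal L\bb}$ is upper semicontinuous, so its zero set is a $G_\delta$. Intersecting over a countable dense set of $\ba$ shows that the potentials with $\mathfrak I=\{0\}$ form a $G_\delta$.\qed

\subsection{Proof of Theorem~\ref{t:guide}}
Let $c$ be the given closed geodesic, which we may take primitive, and let $\ell$ be its length. The set of $x$ with $\Omega\not\subset\overline{\Omega_x}$ is open, so some homoclinic geodesic $\gamma$ passes through a point $x_*$ of this set. Parametrise $\gamma$ by arc length $s$ so that $\Omega_{\gamma(s)}=\Omega$ for $s\notin(0,s_1)$. Let $H_\Omega$ be the Dirichlet Laplacian of $\Omega$. For the product metric, $\nabla$ is differentiation at fixed $y$. Hence $W=\exp(-\ui\ell H_\Omega/2\kappa)$.

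For $\operatorname{Re}z\ge0$, $z\neq0$, let $S(z)$ be the propagator from $s=0$ to $s=s_1$ of the Dirichlet problem
\begin{equation}\label{e:heat}
\partial_s\psi=z\Delta_y\psi\qquad\text{for }y\in\Omega_{\gamma(s)} .
\end{equation}
In a trivialisation its generator is $-(zH_F+Y)$. This is maximal dissipative on $\mathscr W$, so Kato's theorem applies and $S(z)$ is a contraction. For $\psi\in\mathscr W$, Duhamel's formula reads
\[
(S(z)-S(z'))\psi=(z'-z)\int_0^{s_1}U_z(s_1,s)H_FU_{z'}(s,0)\psi\,\ud s,
\]
where $U_z$ denotes the propagator between intermediate times. The same formula on subintervals shows that $U_z$ is strongly continuous in $z$. It follows that $S(z)$ is strongly continuous, and holomorphic for $\operatorname{Re}z>0$.

Near $c$ all solutions of \eqref{e:cocycle} have the form $\ue^{-\ui tH_\Omega}\psi$ and thus have precompact orbits. By \eqref{e:T} we may therefore replace $T$ by the identity in Lemma~\ref{l:hol}. So $S$ equals $S(\ui/2\kappa)$, multiplied on both sides by unitary functions of $H_\Omega$.

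Suppose $\mathfrak I\ne\{0\}$. For all but countably many $\kappa$, distinct eigenvalues of $H_\Omega$ give distinct eigenvalues of $W$. Every finite-dimensional invariant subspace of $W$ then lies in a finite sum of eigenspaces of $H_\Omega$. By Proposition~\ref{p:hopf} there is one such sum $\mathcal V$ with the following property for a set of imaginary $z$ of positive measure:
\begin{equation}\label{e:V}
\text{there is a unit vector }\psi\in\mathcal V\text{ with }S(z)\psi\in\mathcal V .
\end{equation}
Property \eqref{e:V} is equivalent to the vanishing of all determinants $\det\ip{f_i}{S(z)e_j}$, where $(e_j)$ is a basis of $\mathcal V$ and the $f_i$ are arbitrary vectors in $\mathcal V^\perp$. These determinants are bounded holomorphic functions in a half-plane. Such a function vanishes identically if its boundary values vanish on a set of positive measure \cite[Theorem 2.2]{Du}. So \eqref{e:V} holds for all real $z>0$.

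Let $\psi^z$ be the corresponding solutions of \eqref{e:heat}, which is now a heat equation. Along a sequence $z\to0$ we have $\psi^z(0)\to\psi_0$ and $\psi^z(s_1)\to\psi_1$ in $\mathcal V$, with $\norm{\psi_0}=1$. Testing \eqref{e:heat} with functions supported in the common ball shows that $\psi_0=\psi_1$ there. Elements of $\mathcal V$ are real analytic in the connected set $\Omega$, so $\psi_0=\psi_1$. The energy identity now gives
\[
2z\int_0^{s_1}\norm{\nabla_y\psi^z}^2\,\ud s=\norm{\psi^z(0)}^2-\norm{\psi^z(s_1)}^2\to0 .
\]
Take a non-zero $\theta\ge0$ in $C_c^\infty(\Omega\setminus\overline{\Omega_{x_*}})$. Then
\[
\Big|\frac{\ud}{\ud s}\int_{\Omega_{\gamma(s)}}\theta|\psi^z|^2\,\ud y\Big|\le Cz\big(\norm{\nabla_y\psi^z}^2+1\big),
\]
and the integral of the right side over $[0,s_1]$ tends to zero. When $\gamma(s)=x_*$, the integral of $\theta|\psi^z|^2$ over $\Omega_{\gamma(s)}$ vanishes. Hence $\int\theta|\psi_0|^2=0$, contradicting the analyticity of $\psi_0\ne0$. Thus $\mathfrak I=\{0\}$, and the bands dissolve by Proposition~\ref{p:diss}.\qed

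\begin{thebibliography}{99}
\bibitem{Ba} W. Ballmann, \emph{Lectures on Spaces of Nonpositive Curvature}, with an appendix by M. Brin, Birkh\"auser, 1995.
\bibitem{BMR} S. Ben Ovadia, Q. Ma, F. Rodriguez Hertz, Mixed quantization and partial hyperbolicity, arXiv:2409.13660.
\bibitem{BG} J. Bolte, R. Glaser, A semiclassical Egorov theorem and quantum ergodicity for matrix valued operators, Comm. Math. Phys. 247 (2004).
\bibitem{BGV} C. Bonatti, X. G\'omez-Mont, M. Viana, G\'en\'ericit\'e d'exposants de Lyapunov non-nuls pour des produits d\'eterministes de matrices, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003).
\bibitem{CL1} M. Ceki\'c, T. Lefeuvre, The holonomy inverse problem, arXiv:2105.06376.
\bibitem{CL2} M. Ceki\'c, T. Lefeuvre, Semiclassical analysis on principal bundles, arXiv:2405.14846.
\bibitem{DE} P. Duclos, P. Exner, Curvature-induced bound states in quantum waveguides in two and three dimensions, Rev. Math. Phys. 7 (1995).
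\bibitem{Du} P. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.
\bibitem{EKS} M. B. Erdo\u{g}an, R. Killip, W. Schlag, Energy growth in Schr\"odinger's equation with Markovian forcing, Comm. Math. Phys. 240 (2003).
\bibitem{HL} S. Haag, J. Lampart, The adiabatic limit of the connection Laplacian, J. Geom. Anal. 29 (2019).
\bibitem{HLT} S. Haag, J. Lampart, S. Teufel, Generalised quantum waveguides, Ann. Henri Poincar\'e 16 (2015).
\bibitem{Ha} A. Hassell, Ergodic billiards that are not quantum unique ergodic, Ann. of Math. 171 (2010).
\bibitem{JS} D. Jakobson, A. Strohmaier, High energy limits of Laplace-type and Dirac-type eigenfunctions and frame flows, Comm. Math. Phys. 270 (2007).
\bibitem{LT} J. Lampart, S. Teufel, The adiabatic limit of Schr\"odinger operators on fibre bundles, Math. Ann. 367 (2017); arXiv:1402.0382.
\bibitem{MS} A. Martinez, V. Sordoni, Twisted pseudodifferential calculus and application to the quantum evolution of molecules, Mem. Amer. Math. Soc. 200 (2009).
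\bibitem{Mo} N. F. Mott, On the theory of excitation by collision with heavy particles, Proc. Cambridge Philos. Soc. 27 (1931).
\bibitem{Ne} G. Nenciu, Linear adiabatic theory. Exponential estimates, Comm. Math. Phys. 152 (1993).
\bibitem{Ner} V. Nersesyan, Growth of Sobolev norms and controllability of the Schr\"odinger equation, Comm. Math. Phys. 290 (2009).
\bibitem{PST} G. Panati, H. Spohn, S. Teufel, Space-adiabatic perturbation theory, Adv. Theor. Math. Phys. 7 (2003); arXiv:math-ph/0201055.
\bibitem{Pa} W. Parry, The Liv\v{s}ic periodic point theorem for non-abelian cocycles, Ergodic Theory Dynam. Systems 19 (1999).
\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics II}, Academic Press, 1975.
\bibitem{So} V. Sordoni, Reduction scheme for semiclassical operator-valued Schr\"odinger type equation and application to scattering, Comm. Partial Differential Equations 28 (2003).
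\bibitem{ST} H. Spohn, S. Teufel, Adiabatic decoupling and time-dependent Born--Oppenheimer theory, Comm. Math. Phys. 224 (2001).
\bibitem{WT} J. Wachsmuth, S. Teufel, Effective Hamiltonians for constrained quantum systems, Mem. Amer. Math. Soc. 230 (2014); arXiv:0907.0351.
\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc., 2012.
\end{thebibliography}
\end{document}
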